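# Engineering Perfect State Transfer on Graphs without Symmetry via Ear Decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Most known qubit graphs with perfect state transfer owe it to a symmetry or to a reduction to a linear chain. We show that neither is needed. Suppose that every qubit of a graph lies on some path between the sender and the receiver, as happens for any two qubits of a 2-connected graph. Then a static $XX$ Hamiltonian, with every link switched on, transfers the state perfectly between them. If local fields are allowed, all couplings can be ferromagnetic. On a bipartite graph the fields can be zero, provided couplings of both signs are allowed. On heavy-hex and Lieb lattices, ferromagnetic couplings alone suffice. Conversely, if some qubit lies on no such path, replacing the links by chains of suitable lengths makes perfect transfer impossible.

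## I. Introduction

Perfect transmission (PT) moves a one-qubit state between two sites of an array using only the evolution under a fixed Hamiltonian [1,2]. For the ends of a linear chain, the design problem is solved by mirror symmetry and an inverse eigenvalue problem [3,4]. Processors, however, come with a prescribed connection pattern, such as the heavy-hex lattice [5]. One would like to know for which graphs, and which pairs of qubits, the couplings can be tuned to give PT.

With homogeneous couplings PT is rare [6]. With site-dependent couplings, the usual constructions expand a perfect chain into a graph, through quotients [7] or node splitting [8]. Local fields are known to produce PT between two nodes with the same neighbours [9]. Refs. [10,11] formulate design procedures for more general coupling patterns, and Refs. [12,13] give chains with asymmetric transfer. Recent work on weighted rooted products obtains pretty good, rather than perfect, transfer [14].

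The work closest to ours is that of Serra, Ferrón and Osenda [15], who reduce graphs to chains by Givens transformations. They prove that PT can be engineered when two tails are joined by parallel chains of equal length. As their main result they state, without a general proof, that a bipartite centrosymmetric graph admits PT if its nodes have at most three links and no two nodes with three links are adjacent.

Here we prove an existence theorem with no hypothesis of symmetry, degree or path length. We only ask that each qubit lie on some path from the sender to the receiver. Every link must carry a nonzero coupling, since otherwise one could simply isolate a chain. To our knowledge, no such result was available for general 2-connected graphs, even with fields. We also show that the condition on paths is exact for layouts whose wires may have any length, and that the statement of Ref. [15] fails for some mirror pairs.

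Three ingredients of the proof are classical: ear decompositions [16], the inverse problem for Jacobi matrices [17], and the use of the implicit function theorem to switch on links in inverse eigenvalue problems [18,19]. The new step is to attach whole chains of qubits so that each is empty at the arrival time, and to find an order in which this can always be done.

Section II presents the model and reduces the problem to one with one-way couplings. Section III treats a longest path between the two qubits. Section IV adds the remaining qubits and proves the main theorem. Section V shows that its hypotheses cannot be dropped, and Section VI gives our conclusions. Two longer proofs are placed in the Appendices.

## II. Spin Graphs, Chains and Cascades

Let $G$ be a finite connected simple graph with a qubit on each node, and let

$$H=-\sum_{\text{links } ab}J_{ab}\,(S_a^+S_b^-+\text{h.c.})-\sum_a B_aS_a^+S_a^- ,$$

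with real fields $B_a$ and real **nonzero** couplings $J_{ab}$. Positive couplings are ferromagnetic. Up to an irrelevant sign, the one-excitation Hamiltonian matrix $h$ has entries $h_{ab}=J_{ab}$ and $h_{aa}=B_a$. There is PT between $u\neq v$ if $e^{-i\tau h}e_u$ is a multiple of $e_v$ for some $\tau>0$.

We call $(G,u,v)$ a **channel** if every node lies on a simple path from $u$ to $v$. For three or more nodes, this is equivalent to $G$ being 2-connected once the link $uv$ is added.

Reduction to a chain cannot cover all channels. Suppose the couplings are positive and an orthogonal transformation splits off a chain with ends $e_u$ and $\pm e_v$. That chain has $\operatorname{dist}(u,v)+1$ sites and contains all the vectors $h^ne_u$. Hence no node can be farther from $u$ than $v$ is.

We treat two settings in parallel.

- **Setting F.** Fields are allowed. Put $\Omega=\mathbb R$ and $m(k)=k$.
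- **Setting Z.** The graph is bipartite, its two classes are called colours, and all Hamiltonian blocks have zero diagonal. Put $\Omega=(0,\infty)$ and $m(k)=\lfloor k/2\rfloor$.

### A. Chains

A Jacobi matrix $K$ is a real symmetric tridiagonal $k\times k$ matrix with positive off-diagonal entries $J_1,\dots,J_{k-1}$. Its eigenvalues $\theta_1>\dots>\theta_k$ are simple, and $m(k)$ of them lie in $\Omega$. Let $y_j$ be its orthonormal eigenvectors and $\phi$ its characteristic polynomial. Let $\phi_{<l}$ and $\phi_{>l}$ be the characteristic polynomials of the blocks before and after site $l$. The zeros of $\phi_{<l}$ and $\phi_{<l+1}$ strictly interlace, and

$$[(\theta-K)^{-1}]_{ll'}=J_l\cdots J_{l'-1}\,\frac{\phi_{<l}\,\phi_{>l'}}{\phi},\qquad l\le l'. \tag{1}$$

Any distinct eigenvalues, together with any positive weights $y_j(1)^2$ of sum one, belong to exactly one Jacobi matrix, which depends analytically on them [17].

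**Lemma 1.** Let $\theta_1>\dots>\theta_k$, and let $r_1,\dots,r_k$ be nonzero with alternating signs. There is exactly one pair $(K,\beta)$, consisting of a Jacobi matrix with these eigenvalues and a real number, such that

$$\beta\,y_j(k)/y_j(1)=r_j\quad\text{for all } j .$$

The pair depends analytically on the data, and $\beta$ has the sign of $r_1$. If $\theta_{k+1-j}=-\theta_j$ and $|r_{k+1-j}|=|r_j|$, then $K$ has zero diagonal.

**Proof.** By Eq. (1), $y_j(1)y_j(k)=J_1\cdots J_{k-1}/\phi'(\theta_j)$, which has sign $(-1)^{j-1}$. The condition therefore says that the weights are proportional to $1/|r_j\phi'(\theta_j)|$, and it then fixes $\beta$. Symmetric data give a symmetric spectral measure, hence a zero diagonal. ∎

The choice $r_j=(-1)^{j-1}$ gives $\beta=1$ and the mirror-symmetric chain with the prescribed spectrum.

### B. Cascades

We place the nodes of $G$ in stages. First comes a **base path** from $u$ to $v$, with $N$ nodes and a mirror-symmetric Jacobi matrix $K_0$. Each later stage adds an **ear**. This is a path $p=a_0,a_1,\dots,a_k,a_{k+1}=q$ whose ends $p\ne q$ are already placed and whose $k\ge1$ inner nodes are new. Its length is $k+1$.

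A **cascade** is a block triangular matrix $M$ built along these stages. Its first block is $K_0$. Each ear contributes a Jacobi block $K$ on its inner nodes and the two entries $M_{a_1p}=J_0=1$ and $M_{a_kq}=J_k=\beta$. The transposed entries are zero, so an ear is driven by its ends and does not act back on them.

Define the vectors of real rational functions

$$g^\pm(\theta)=(\theta-M)^{-1}(e_u\pm e_v),$$

and put $W_{ab}=g_a^+g_b^--g_a^-g_b^+$. Adding an ear does not change these functions on earlier nodes. On the ear, Eq. (1) gives

$$g^\pm_{a_l}=\sum_j y_j(l)\,y_j(1)\,\frac{g_p^\pm+r_jg_q^\pm}{\theta-\theta_j}=\frac{U_l\,g_p^\pm+V_l\,g_q^\pm}{\phi}, \tag{2}$$

where $U_l=J_0\cdots J_{l-1}\,\phi_{>l}$ and $V_l=J_l\cdots J_k\,\phi_{<l}$. The same formula holds on the base path if we put $g_p^\pm=1$, $g_q^\pm=\pm1$ and $\beta=1$.

Let $\gamma=(-i)^{N-1}$. In setting Z the zero energy needs separate data:

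$$f=\begin{cases}g^+,&N\text{ even},\\ g^{-\gamma}+\theta g^{\gamma},&N\text{ odd},\end{cases}\qquad z_a=f_a(0),\qquad \kappa_a=\frac{f_a'(0)}{z_a}\quad(z_a\ne0).$$

In this setting $[(\theta-M)^{-1}]_{ab}$ is odd in $\theta$ when $a,b$ have the same colour, and even otherwise.

We call an ear **tuned** if the following conditions hold.

- **(T1)** Each $\theta_j\in\Omega$ differs from the eigenvalues of the earlier blocks and has $W_{pq}(\theta_j)\neq0$. Moreover $g_p^{\sigma_j}(\theta_j)+r_jg_q^{\sigma_j}(\theta_j)=0$ for some sign $\sigma_j$.
- **(T2)** In setting Z with $k$ odd, $z_q\neq0$ and $z_p+r_*z_q=0$, where $r_*$ is the ratio belonging to the eigenvalue zero.

Since $W_{pq}(\theta_j)\ne0$, neither $g_q^{\sigma_j}$ nor $g_p^{-\sigma_j}+r_jg_q^{-\sigma_j}$ vanishes at $\theta_j$.

By Eq. (2), $f$ is regular at zero on the base path, whose zero mode for odd $N$ has ratio $\gamma$. Condition (T2) keeps $f$ regular on each successive ear.

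**Lemma 2.** Suppose a cascade covers all nodes of $G$ and all its ears are tuned. Then $G$ has PT between $u$ and $v$, with nonzero couplings on all links, and with zero fields in setting Z. If every $\beta$ is positive, all couplings can be taken positive.

The proof is in Appendix A. It remains to construct such a cascade.

## III. A Longest Path as a Starting Point

To tune an ear we need energies at which the ratios $-g_p^\sigma/g_q^\sigma$ alternate in sign, as Lemma 1 requires.

We say that two placed nodes $a,b$ **accept the length** $L\ge2$ if, with $m=m(L-1)$, there are points $x_0>\dots>x_m$ in $\Omega$ and signs $\sigma_0,\dots,\sigma_m$ such that the products

$$P_j=g_a^{\sigma_j}(x_j)\,g_b^{\sigma_j}(x_j)$$

have finite nonzero factors and alternate in sign. We also require

$$P_0>0\ \text{ in setting F},\qquad P_m\,z_az_b<0\ \text{ in setting Z with } L \text{ even}. \tag{3}$$

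A pair that accepts $L$ accepts every smaller length, of the same parity in setting Z. To see this, delete points from the top in setting Z with $L$ even, and from the bottom otherwise.

A node $a$ is **neutral** if $g_a^+\equiv0$ or $g_a^-\equiv0$. The centre of a base path with odd $N$ is an example. In setting Z,

$$a\text{ neutral and }z_a\neq0\quad\Longrightarrow\quad N\text{ odd and }\kappa_a=0. \tag{4}$$

Indeed, for even $N$ the contributions of $e_u$ and $e_v$ to $g_a^\pm$ have opposite parities, so neutrality would force $f_a\equiv0$. For odd $N$, neutrality gives $f_a$ a definite parity, which must be even.

Let $C$ be a connected component of the unplaced nodes, and let $\partial C$ be the set of its placed neighbours. In a channel $|\partial C|\ge2$, because a path from $u$ to $v$ through $C$ enters and leaves it at different nodes. Any two nodes of $\partial C$ are the ends of an ear through $C$.

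We call a cascade **extendable** if its ears are tuned and every component $C$ satisfies the following.

- **(E1)** $W_{ab}\not\equiv0$ for distinct $a,b\in\partial C$.
- **(E2)** The ends of every ear through $C$ accept its length.
- **(E3)** In setting Z, $z_a\neq0$ on $\partial C$, and distinct nodes of $\partial C$ with the same colour have distinct $\kappa$. If $N$ is odd, $\kappa_a\ne0$ for each non-neutral $a\in\partial C$.

The next two lemmas deal with nodes on a single path.

**Lemma 3.** In setting Z, consider either the base path, or a tuned ear with $z_p,z_q\ne0$ and with $\kappa_p\neq\kappa_q$ if $k$ is odd. Include its ends. Then:

1. $z_a\neq0$ at every node, and distinct nodes of the same colour have distinct $\kappa$.
2. If $a,b$ are separated along it by an even number $d$ of links, all with positive couplings, then $z_az_b$ has sign $(-1)^{d/2}$.
3. On a base path with odd $N$, $\kappa$ vanishes only at the centre.

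**Proof.** At an inner node, $\theta f_l=J_{l-1}f_{l-1}+J_lf_{l+1}$. The first two orders in $\theta$ give

$$J_{l-1}z_{l-1}+J_lz_{l+1}=0,\qquad z_l=J_lz_{l+1}(\kappa_{l+1}-\kappa_{l-1}), \tag{5}$$

the second whenever $z_{l\pm1}\neq0$. So on each colour, $z$ vanishes either everywhere or nowhere.

An ear with even $k$ has an end of each colour. For odd $k$, vanishing on the colour opposite to the ends would give $\kappa_p=\kappa_q$. On a base path with even $N$, the vector $z=-K_0^{-1}(e_u+e_v)$ is nonzero on both colours. For odd $N$, the part of $z$ on the colour of $u$ is the nonzero projection of $e_u+\gamma e_v$ on $\ker K_0$, and the other part solves $-K_0x=e_u-\gamma e_v$. Thus $z$ vanishes nowhere, and item 2 follows from Eq. (5).

The numbers $\Phi_l=J_lz_lz_{l+1}$ satisfy $\Phi_l=-\Phi_{l-1}$, and $\kappa_{l+1}-\kappa_{l-1}=z_l^2/\Phi_l$. Hence $\kappa$ is strictly monotone on each colour, which completes item 1. For odd $N$, mirror symmetry gives $\kappa_{N+1-l}=-\kappa_l$, and item 3 follows. ∎

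**Lemma 4.** Let $a,b$ be sites $l<l'$ of one block, either $K_0$ or the block of a tuned ear. In setting Z assume the hypotheses of Lemma 3. Then $W_{ab}\not\equiv0$. If $d=l'-l\ge2$, the pair accepts the length $d$ with $P_0>0$.

**Proof.** By Eq. (2), $W_{ab}=(U_lV_{l'}-U_{l'}V_l)\,W_{pq}/\phi^2$. The two products have different degrees, so $W_{ab}\not\equiv0$.

Put $c_j=y_j(l)y_j(l')$. For a monic polynomial $Q$, the sum $\sum_jc_jQ(\theta_j)=Q(K)_{ll'}$ is zero if $\deg Q<d$ and positive if $\deg Q=d$. Suppose the nonzero $c_j$ change sign $s$ times, and let $Q$ have one root at each change. The sum is then nonzero and has the sign of the first nonzero $c_j$. So $s\ge d$, and if $s=d$ that first term is positive. In either case there is a subsequence of $d+1$ terms with signs $+,-,+,\dots$

In setting Z we have $c_{k+1-j}=(-1)^dc_j$, so reflecting the energies gives another such subsequence. One of the two has its first $\lceil d/2\rceil=m(d-1)+1$ energies in $\Omega$.

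At each selected $\theta_j\in\Omega$, choose $\sigma$ with $(g_p^\sigma+r_jg_q^\sigma)(\theta_j)\ne0$. By Eq. (2), $g_a^\sigma g_b^\sigma$ has a double pole there and has the sign of $c_j$ nearby. This gives the required points, and Eq. (3) follows from Lemma 3. ∎

Now take as base path a **longest** path from $u$ to $v$. An ear is no longer than the segment between its ends, since otherwise it could replace that segment. By Lemmas 3 and 4, the cascade $M=K_0$ is extendable.

## IV. Generalization to Arbitrary Channels

### A. Tuning one ear

Consider an extendable cascade and an ear with ends $p,q$ and $k$ inner nodes. Take the points $x_j$ and signs $\sigma_j$ provided by (E2), with $m=m(k)$.

Close to $x_1,\dots,x_m$ choose small disjoint open intervals $I_1,\dots,I_m\subset\Omega$, all below $x_0$. Let them avoid the eigenvalues of $M$, the zeros of $W_{pq}$, and the zeros of every $g_b^\pm$ that is not identically zero. For $\theta_j\in I_j$ put

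$$r_j=-g_p^{\sigma_j}(\theta_j)/g_q^{\sigma_j}(\theta_j).$$

In setting Z add the energies $-\theta_j$ with ratios $(-1)^{k-1}r_j$. If $k$ is odd, also add the energy zero with $r_*=-z_p/z_q$.

The ratios alternate in sign, by (E2) and Eq. (3). Lemma 1 therefore gives a tuned ear, with

$$\operatorname{sign}\beta=\operatorname{sign}P_0. \tag{6}$$

The remaining freedom in the energies removes accidental coincidences.

**Lemma 5.** Let $k\ge2$, and let $\Sigma\subset\Omega$ and $\mathcal K\subset\mathbb R$ be finite. The energies $\theta_j\in I_j$ can be chosen so that, for every non-neutral inner node $a_l$:

1. $V_l$ has no zero in $\Sigma$, and shares no zero in $\Omega$ with $U_l$;
2. in setting Z, $\kappa_{a_l}\notin\mathcal K$.

The proof is in Appendix B.

### B. Choosing the ear

**Lemma 6.** In a channel, an extendable cascade that does not cover all nodes can be enlarged by one ear so that it remains extendable.

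**Proof.** Fix a component $C$. At most one node of $\partial C$ is neutral. Indeed, two neutral nodes whose vanishing functions have the same superscript violate (E1), and two with opposite superscripts violate (E2).

Let $p$ be the neutral node if there is one, and any node of $\partial C$ otherwise. Let $E$ be a **longest ear through $C$ among those starting at $p$**. Tune it as above. If $k\ge2$, apply Lemma 5. For $\Sigma$ take the zeros and poles in $\Omega$ of the nonzero functions among $g_p^\pm,g_q^\pm$, and in setting Z take $\mathcal K=\{0\}\cup\{\kappa_b:b\in\partial C\}$.

Only the new components $C'\subset C$ need checking. Let $F$ be an ear of length $L$ through $C'$. If both its ends lie in $\partial C$, it was an ear through $C$, and (E1) and (E2) are inherited. Otherwise one end is some $a_l$. Combining $F$ with parts of $E$ gives other ears starting at $p$, so maximality implies

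$$L\le\begin{cases}|l'-l|&\text{if the other end is }a_{l'},\\ l&\text{if it is }p,\\ k+1-l&\text{if it lies in }\partial C\setminus\{p\}.\end{cases} \tag{7}$$

Every $C'$ is adjacent to some $a_l$, and $L\ge2$. So there is no $C'$ when $k=1$. For $k\ge2$ we verify (E1) and (E2) in three cases.

*(a) The other end is $a_{l'}$.* Apply Lemma 4 and Eq. (7).

*(b) The other end is a non-neutral $b\in\partial C$.* The vectors $K^ne_l$ with $0\le n<\max(l,k+1-l)$ are independent. By Eq. (7), $y_j(l)\ne0$ for at least $L$ indices $j$. In setting Z, at least $\lfloor L/2\rfloor$ of these have $\theta_j\in\Omega$.

At each such $\theta_j\in\Omega$, the function $g_{a_l}^{-\sigma_j}$ has a simple pole, $g_{a_l}^{\sigma_j}$ is regular, and both $g_b^\pm$ are finite and nonzero. Hence $W_{a_lb}$ has a pole, which gives (E1).

The product $g_{a_l}^{-\sigma_j}g_b^{-\sigma_j}$ takes both signs near $\theta_j$, so each pole supplies a point with whichever sign we need. This gives (E2) in setting F, and in setting Z for even $L$. In setting Z with odd $L$ we need $\lfloor L/2\rfloor+1$ points, but Eq. (3) imposes nothing. There we use both sides of the highest pole.

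*(c) The other end is $p$, and $g_p^{-\sigma}\equiv0$.* All the signs $\sigma_j$ used for $E$ then equal $\sigma$. Since $W_{pq}\not\equiv0$, we have $g_{a_l}^{-\sigma}=V_lg_q^{-\sigma}/\phi\not\equiv0$, and so $W_{a_lp}\not\equiv0$. Consider

$$\rho=\frac{g^\sigma_{a_l}}{g_p^\sigma}=\frac{U_l+V_l\,g_q^\sigma/g_p^\sigma}{\phi}.$$

The unused point $x_0$ lies above the spectrum of $K$. There $\phi$ and $U_l$ are positive, and by Eq. (6) $V_l$ has the sign of $g_q^\sigma/g_p^\sigma$. Thus $\rho(x_0)>0$. In particular $a_l$ is not neutral, and Lemma 5 applies to it.

Let $\mu_1>\dots>\mu_{m(l-1)}$ be the zeros of $\phi_{<l}$ in $\Omega$. At these points $\phi=-J_{l-1}^2\phi_{<l-1}\phi_{>l}\ne0$, and $g_p^\sigma,g_q^\sigma$ are finite and nonzero. Therefore

$$\rho(\mu_n)=-\frac{J_0\cdots J_{l-1}}{J_{l-1}^2\,\phi_{<l-1}(\mu_n)},$$

which has sign $(-1)^n$ by interlacing. The points $x_0,\mu_1,\mu_2,\dots$ show that $p,a_l$ accept the length $l$ with $P_0>0$, where Eq. (3) follows from Lemma 3. Since $L\le l$, (E2) holds.

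It remains to check (E3). Lemma 3 gives $z\neq0$ on $E$ and handles pairs of nodes of $E$. Lemma 5 handles the other conditions on a non-neutral $a_l$. If $a_l$ is neutral, Eq. (4) shows that $N$ is odd and $\kappa_{a_l}=0$. Each $b\in\partial C\setminus\{p\}$ is non-neutral, so $\kappa_b\neq0=\kappa_{a_l}$. ∎

### C. The main theorem

**Theorem 1.** Let $(G,u,v)$ be a channel. There is PT between $u$ and $v$, with a nonzero coupling on every link, in each of the following forms.

1. For any $G$: with positive couplings and suitable fields.
2. For bipartite $G$: with real couplings and zero fields.
3. For bipartite $G$ in which every node of one colour has at most two links and every cycle has length divisible by four: with positive couplings and zero fields.

**Proof.** Start from the cascade of Section III and apply Lemma 6 until all nodes are placed. Then apply Lemma 2. In setting Z this gives item 2. In setting F every $\beta$ is positive by Eqs. (3) and (6), which gives item 1.

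For item 3 we show that (E2) can be maintained with $P_0>0$ in setting Z. For an ear of even length $L$ with ends $a,b$, this stronger condition implies $\operatorname{sign}(z_az_b)=(-1)^{L/2}$.

On the base path and in cases (a) and (c), we obtained $P_0>0$ for the length $d\ge L$ of a segment joining the ends of the ear. For odd $L$, shortening the sequence keeps $P_0$. For even $L$, the segment and the ear form a cycle, so $d\equiv L\pmod 4$. We then delete an even number of points from the top, and the first product stays positive.

For case (b), call the nodes of the distinguished colour *couplers*. A placed coupler other than $u,v$ has both links in use, so it belongs to no $\partial C$. Neither $u$ nor $v$ is neutral. Hence we can choose $p$ not to be a coupler, unless $\partial C=\{u,v\}$ and both are couplers. In that exceptional case $E$ uses their remaining links, and case (b) does not occur.

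Otherwise neither $p$ nor $a_l$ is a coupler, so $l$ is even. A zero mode of $K$ then vanishes at $a_l$. Thus there are at least $\lceil L/2\rceil$ poles in $\Omega$, and we can prescribe $P_0>0$.

For even $L$ we must still check Eq. (3), that is, $\operatorname{sign}(z_{a_l}z_b)=(-1)^{L/2}$. Lemma 3 gives $\operatorname{sign}(z_pz_{a_l})=(-1)^{l/2}$. If $b=p$, the cycle condition gives $l\equiv L\pmod4$, as required. If $b\ne p$, following $E$ from $p$ to $a_l$ and then $F$ gives an ear through $C$ of length $l+L$. By induction $\operatorname{sign}(z_pz_b)=(-1)^{(l+L)/2}$, and the claim follows. ∎

Item 3 applies to **any two qubits** of any 2-connected patch of the heavy-hex or Lieb lattice, whatever its shape. Both lattices arise by inserting a node in each link of a bipartite graph.

The construction also recovers the existence theorem of Ref. [15] for parallel chains, with zero fields and positive couplings. There each ear is as long as the base segment between its ends, so Lemma 4 gives $P_0>0$.

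## V. Graphs with Dead Ends or Frustrated Loops

We use a standard necessary condition [12]. If there is PT, every spectral projector $\Pi$ of $h$ satisfies

$$\Pi e_v=\pm\Pi e_u. \tag{8}$$

This follows by applying $\Pi$ to the transfer equation and noting that both vectors are real.

### A. Dead ends

A subdivision of $G$ replaces its links by paths. It describes the same layout with different wire lengths.

**Theorem 2.** Every subdivision of $G$ admits PT between $u$ and $v$ if and only if $(G,u,v)$ is a channel. If it is not a channel, some bipartite subdivision has no PT for any fields and any nonzero real couplings.

**Proof.** A subdivision of a channel is a channel, so one direction is Theorem 1.

If $(G,u,v)$ is not a channel, there is a node $c$ such that $G-c$ has a component $D$ containing neither $u$ nor $v$. Take a shortest path from $c$ to $\{u,v\}$, possibly trivial, and say it ends at $u$. Replace its links by paths of length two, and all other links by much longer paths of even length. Now $c$ has a unique shortest path to $u$ and is strictly farther from $v$.

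Let $n_0$ be the number of nodes of the subdivided $G-D$. Lengthen one link from $c$ into $D$ further, keeping its length even, until it has inner nodes $w_1,\dots,w_R$ with $R\ge6n_0$.

Let $h_0$ be the block of $h$ on the subdivided $G-D$ with $c$ removed. An eigenvector $x$ of $h$, with eigenvalue $\lambda$ outside the spectrum of $h_0$, satisfies

$$x_u=T_u(\lambda)\,x_c,\qquad x_v=T_v(\lambda)\,x_c .$$

Here $T_u,T_v$ are polynomials of degree less than $n_0$ divided by $\det(\lambda-h_0)$. At infinity $T_u$ has exact order $\lambda^{-\operatorname{dist}(c,u)}$, while $T_v$ decays faster. So $T_u\pm T_v\not\equiv0$.

Suppose there is PT. By Eq. (8), each nonzero $x=\Pi e_u$ has $x_v=\pm x_u\neq0$. Its eigenvalue is therefore an eigenvalue of $h_0$ or a zero of $T_u\pm T_v$. There are fewer than $3n_0$ such numbers, so the vectors $h^ne_u$ span a space of dimension less than $3n_0$.

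One of these vectors is nonzero at $c$. Applying $h$ to it shows that they cannot all vanish on $w_1,\dots,w_R$. The first one that does not vanish there is nonzero only at $w_1$, at $w_R$, or at both. Each further power of $h$ reaches exactly one step farther towards the middle. This gives $\lfloor R/2\rfloor\ge3n_0$ independent vectors, a contradiction. ∎

Symmetry does not rescue dead ends at zero field. Attach two leaves to each end of a path with four nodes. This tree satisfies the hypotheses stated in Ref. [15]. For any couplings, $h$ has a null vector supported exactly on the two left leaves. By Eq. (8), there is no PT from a left leaf to a right leaf.

### B. Signs and fields can be unavoidable

Insert a node in each link of the complete graph on $\{1,2,3,4\}$. Let $u$ and $v$ be the nodes inserted in the links $12$ and $13$. This is a bipartite channel with a symmetry exchanging $u$ and $v$, and its nodes with three links are not adjacent.

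Suppose there is PT with zero fields and positive couplings. Eq. (8) for the kernel gives $e_u\mp e_v=hx$ for a real vector $x$. The equations at the other inserted nodes say that $x_a$ is a negative multiple of $x_b$ for $ab=14,23,24,34$. The triangle $234$ forces $x_1=\dots=x_4=0$. Then $(hx)_u=0$, a contradiction.

So item 2 of Theorem 1 needs both signs in general, and the cycle condition in item 3 cannot be omitted.

The fields in item 1 are also needed in general. Let $v$ be a node of a triangle, and let $u$ be a leaf attached to another of its nodes. With zero fields, $(h^3)_{uu}=0\neq(h^3)_{vv}$, which contradicts Eq. (8).

## VI. Discussion and Conclusions

We have shown that PT can be engineered between two qubits whenever every qubit lies on a path joining them. The graph needs no symmetry, its nodes may have any number of links, and it need not reduce to a chain. Fields can be avoided on all bipartite channels, and negative couplings can be avoided as well on heavy-hex and Lieb patches. Channels are exactly the layouts that admit PT for every choice of wire lengths.

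These are existence results. The ears are attached weakly, and the proof gives no general bound on the arrival time or on the spread of the couplings. If some path from $u$ to $v$ visits every node, no ears are needed. Appendix A then gives PT at $\tau=\pi/2$, with couplings along that path arbitrarily close to the values $\sqrt{n(N-n)}$ of Ref. [2].

Two classifications remain open. Particular graphs with dead ends can have PT, as the decorated chains in Ref. [15] do, and Theorem 2 does not decide which. Nor have we determined which non-bipartite channels admit PT without fields.

## Appendix A: From a Tuned Cascade to Perfect Transmission

We prove Lemma 2 in four steps.

**Step 1: a common arrival time.** Move the energies in $\Omega$ of all blocks slightly, keeping $K_0$ mirror symmetric and, in setting Z, each spectrum symmetric. Redefine the ratios, ear by ear, through the equations in (T1) and (T2). All quantities vary continuously; for $z$ this follows from Cauchy's formula on a small circle about zero. The cascade therefore stays tuned, and no $\beta$ changes sign.

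For large $\tau$, such a move achieves

$$e^{-i\tau\lambda_j}=\gamma(-1)^{j-1},\qquad \gamma e^{i\tau\theta_j}=-\sigma_j \tag{A1}$$

for the energies $\lambda_j\in\Omega$ of $K_0$ and $\theta_j\in\Omega$ of each ear. This is because the solutions of each equation are spaced by $2\pi/\tau$. In setting Z the first equation then holds for all $j$, by the choice $\gamma=(-i)^{N-1}$. Hence $e^{-i\tau K_0}e_u=\gamma e_v$. We keep $\tau$ fixed from now on.

**Step 2: the ears are empty at time $\tau$.** Put

$$\psi(t)=e^{-itM}e_u,\qquad \hat\psi(\theta)=\int_0^\tau e^{i\theta t}\psi(t)\,dt .$$

Suppose $\psi(\tau)=\gamma e_v$ on the nodes placed before a given ear. On those nodes, integration of the equation of motion gives

$$\hat\psi=\tfrac i2\left[(1-\omega)g^++(1+\omega)g^-\right],\qquad \omega=\gamma e^{i\theta\tau}. \tag{A2}$$

The amplitude of the $j$th mode of the ear at time $\tau$ is

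$$-i\,e^{-i\theta_j\tau}\,y_j(1)\,\chi(\theta_j,r_j),\qquad \chi(\theta,r)=\hat\psi_p(\theta)+r\hat\psi_q(\theta).$$

For $\theta_j\in\Omega$, Eqs. (A1) and (A2) give $\chi=i(g_p^{\sigma_j}+r_jg_q^{\sigma_j})=0$.

In setting Z, $\psi$ is real on the colour of $u$ and imaginary on the other colour. The amplitudes of the negative modes are therefore, up to sign, the conjugates of those of the positive modes. The amplitude of a zero mode lies on a fixed real line.

Letting $\theta\to0$ in Eq. (A2) and using parity, we find $\hat\psi_a(0)=c\,z_a$ with $c\ne0$ depending only on the colour. On the colour of $u$, $c=-i\gamma$ for even $N$ and $c=\tau/2$ for odd $N$. On the other colour, $c=i$. So $\chi(0,r_*)=c(z_p+r_*z_q)=0$ by (T2).

By induction, $\psi(\tau)=\gamma e_v$ on all of $G$.

**Step 3: the solution is regular.** Let $\Psi$ list the components of $\psi(\tau)$ at the nodes other than $v$. Each counts as two real coordinates in setting F and as one in setting Z. As independent parameters take all the entries of $K_0$ allowed in the setting, no longer mirror symmetric, and the data $(\theta_j,r_j)$ with $\theta_j\in\Omega$ and $r_*$ of each ear. The differential of $\Psi$ is block triangular. We show that its diagonal blocks are onto.

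For an ear, Eq. (A2) gives at $(\theta_j,r_j)$

$$\partial_r\chi=i\,g_q^{\sigma_j}\neq0,\qquad \operatorname{Re}\partial_\theta\chi=\tfrac\tau2\left(g_p^{-\sigma_j}+r_jg_q^{-\sigma_j}\right)\ne0 .$$

The first derivative is imaginary, so the two are independent over $\mathbb R$. For a zero mode, $\partial_r\chi=c\,z_q\ne0$. The block is therefore invertible.

For the base path, let $\delta K$ lie in the kernel of the block. Since the norm is conserved,

$$e^{-i\tau(K_0+s\,\delta K)}e_u=\gamma e^{i\eta s}e_v+O(s^2)$$

for some real $\eta$. Project this equation on the eigenvectors of $K_0+s\,\delta K$. To first order, the ratios $y_j(N)/y_j(1)$ are constant and each eigenvalue moves by $-\eta s/\tau$. By Lemma 1, $\delta K$ is a multiple of the identity.

In setting F, the block thus maps $2N-1$ parameters to $2N-2$ coordinates with a kernel of dimension one. In setting Z, it maps $N-1$ parameters to $N-1$ coordinates with zero kernel. It is onto in both cases.

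**Step 4: restoring two-way couplings.** Number the blocks $0,\dots,\nu_{\max}$ in order of placement, and let $\nu(a)$ be the block of node $a$. Define a symmetric matrix $h_\epsilon$ as follows.

- Keep the entries of all Jacobi blocks.
- For a link from an inner node $a$ of an ear to its end $b$, put $h_{ab}=h_{ba}=\epsilon^{\nu(a)-\nu(b)}M_{ab}$.
- Give every remaining link of $G$ the coupling $\epsilon^{\nu_{\max}+1}$.

Let $\Delta=\operatorname{diag}(\epsilon^{\nu(a)})$. The matrix $M_\epsilon=\Delta^{-1}h_\epsilon\Delta$ is polynomial in $\epsilon$ and equals $M$ at $\epsilon=0$. It is real, and in setting Z it only connects opposite colours. So $\Psi$ extends analytically to $M_\epsilon$, with values in the same real space.

By Step 3 and the implicit function theorem, for each small $\epsilon>0$ there are nearby parameters with $\Psi=0$. For these parameters,

$$e^{-i\tau h_\epsilon}e_u=\Delta\,e^{-i\tau M_\epsilon}e_u$$

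is a multiple of $e_v$. Every link has a nonzero coupling, and a coupling can be negative only if it comes from a negative $\beta$. ∎

## Appendix B: Generic Choice of the Energies

We prove Lemma 5. Fix $l$. Let $\mathcal P$ be the complex vector space of polynomial pairs $(U,V)$ with $\deg U\le k-l$ and $\deg V\le l-1$. In setting Z we require each polynomial to have the parity of its degree bound. If in addition $k$ and $l$ are both odd, we require $U(0)z_p+V(0)z_q=0$.

Taking residues in Eq. (1) gives

$$V_l(\theta_j)=r_jU_l(\theta_j)\quad\text{for all } j, \tag{B1}$$

so $(U_l,V_l)\in\mathcal P$.

**The conditions are polynomial.** Let $Q$ be the product of the following functions on $\mathcal P$:

- the coefficient of $\theta^{k-l}$ in $U$ and that of $\theta^{l-1}$ in $V$;
- the values $V(s)$ for $s\in\Sigma$;
- the resultant of $U$ and $V$, after removing a factor $\theta$ from each when both are required to be odd.

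None of these vanishes identically on $\mathcal P$.

In setting Z we include further factors. Write $Uf_p+Vf_q=\sum_n\Lambda_n\theta^n$, and let $e=0$ for even $k$ and $e=1$ for odd $k$. The polynomial $\phi/\theta^e$ is even and nonzero at the origin. By Eq. (2) and Lemma 3, the pair $(U_l,V_l)$ therefore has $\kappa_{a_l}=\Lambda_{e+1}/\Lambda_e$. We multiply $Q$ by the linear forms $\Lambda_{e+1}-\kappa\Lambda_e$ for $\kappa\in\mathcal K$. Each is nonzero on $\mathcal P$:

- If $k$ is even, take the odd polynomial to be $\theta$ and the other to be zero.
- If $k\ge3$ and $l$ are odd, take one polynomial to be $\theta^2$ and the other to be zero.
- If $k$ is odd and $l$ is even, the pairs $(\theta,0)$ and $(0,\theta)$ give $z_p(\kappa_p-\kappa)$ and $z_q(\kappa_q-\kappa)$. These are not both zero, by (E3).

Thus $Q$ is a nonzero homogeneous polynomial, and $Q(U_l,V_l)\ne0$ implies both conclusions of the lemma for $a_l$.

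**The conditions can be met.** If $a_l$ is neutral for all choices of energies, nothing is required of it. Otherwise choose energies $\theta_j^\circ\in I_j$ at which it is not neutral, and call the corresponding pair $(U^\circ,V^\circ)$. Each function $U^\circ g_p^{\sigma_j}+V^\circ g_q^{\sigma_j}$ vanishes at $\theta_j^\circ$, but not identically.

Take $(U,V)\in\mathcal P$ close to $(U^\circ,V^\circ)$ with $Q(U,V)\ne0$. By Rouché's theorem, $Ug_p^{\sigma_j}+Vg_q^{\sigma_j}$ has a complex zero $\theta_j$ close to $\theta_j^\circ$. So $(U,V)$ satisfies Eq. (B1) at these energies. The analytic continuation of $(U_l,V_l)$ to the same energies satisfies it too.

The polynomial $UV_l-U_lV$ has degree at most $k-1$ and vanishes at $\theta_1,\dots,\theta_m$. In setting Z it also vanishes at their negatives, by parity, and at zero for odd $k$, by the definition of $\mathcal P$. It thus has $k$ distinct zeros and vanishes identically.

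The polynomials $U$ and $V$ have full degree and are coprime, apart from the forced factor $\theta$ when both are required to be odd. Hence $(U_l,V_l)$ is a nonzero multiple of $(U,V)$, and $Q(U_l,V_l)\neq0$ at these complex energies.

It follows that $Q(U_l,V_l)$ is an analytic function on the real box $I_1\times\dots\times I_m$ that is not identically zero. The product of these functions over the relevant $l$ is nonzero at some point of the box, and that point has the required properties. ∎
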